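\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the divisibility of the limit laws of Quicksort and of path lengths in split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the limiting Quicksort distribution is not infinitely divisible. In fact it has no convolution root of any order $n\geq 2$. This follows from a description of the complex zeros of its moment-generating function: there is a sequence of simple zeros approaching the line $\Im z=\pi/2$, and the number of those with real part at most $x$ is asymptotic to $e^x/(\pi x)$. We also show that infinite divisibility fails for the limit law of the path length in a class of split trees that includes $m$-ary search trees, median-of-$(2t+1)$ trees, quadtrees and random recursive trees.
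\end{abstract}

{\small\textit{2020 Mathematics Subject Classification:} Primary 60E07; 60E10; 68W40}

\section{Introduction}

Apply the Quicksort algorithm to $n$ distinct keys in uniformly random order. The first key is compared with all the others, and the smaller and the larger keys are then sorted separately by the same procedure. Let $C_n$ be the total number of comparisons. R\'egnier \cite{Re} and R\"osler \cite{Ro} proved that $(C_n-\E C_n)/n$ converges in distribution to a random variable $Y$. By \cite{Ro}, the law of $Y$ is the only centered solution with finite variance of
\begin{equation}\label{eq:QS}
Y\stackrel{(\mathrm d)}{=}UY_1+(1-U)Y_2+1+2U\log U+2(1-U)\log(1-U).
\end{equation}
Here $U$ is uniform on $(0,1)$, the variables $Y_1,Y_2$ are copies of $Y$, and the three are independent. R\"osler also showed that all exponential moments are finite, so the moment-generating function
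\[
\phi(z)=\E\big(e^{zY}\big)
\]
is entire.

No closed form is known for this law. Tan and Hadjicostas \cite{TH} proved that it has a density. Fill and Janson \cite{FJ1} showed that the density is smooth and positive, and raised several questions about its shape. In \cite{FJ2} they proved that every solution of (\ref{eq:QS}) is the convolution of the law of $Y$ with a possibly degenerate Cauchy law. Knessl and Szpankowski \cite{KS} predicted the behavior of both tails by non-rigorous methods, and Janson \cite{J1} obtained rigorous bounds. Fill and Hung \cite[Section 2.1]{FH} later established that
\begin{equation}\label{eq:FH}
\log\phi(\theta)=\int_1^\theta\frac{2e^x}{x}\,\diff x-\theta^2+O(\theta)\quad\textrm{as}\quad\theta\to+\infty .
\end{equation}

This paper decides whether the law of $Y$ is \emph{infinitely divisible}, that is, whether it is an $n$-fold convolution power for every $n$. We know of no published answer to this question. A positive answer would provide a L\'evy--Khintchine formula for $\phi$, and would be the first step towards applying results on the shape of densities such as Yamazato's theorem \cite{Ya}. The usual tail criteria do not exclude it. Indeed, by \cite{J1} the right tail is $\exp(-(1+o(1))x\log x)$, as for the Poisson and Dickman laws, and the left tail is doubly exponential, as for the totally skewed stable law of index $1$.

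The answer is negative in a strong sense. We obtain it from the zeros of $\phi$ in the half-strip
\[
\Sigma=\{z\in\mathbb C:\ \Re z>0,\ 0\leq\Im z\leq\pi/2+\delta_0\},\qquad \delta_0=1/120 .
\]
We write $f\sim h$ if $f/h\to1$, and $f\asymp h$ if $f/h$ is eventually bounded between two positive constants.

\begin{theorem}\label{th:main}
(i) All but finitely many zeros of $\phi$ in $\Sigma$ are simple. Their imaginary parts tend to $\pi/2$ as their real parts tend to infinity.

(ii) The number $n(x)$ of zeros of $\phi$ in $\Sigma$ with real part at most $x$ satisfies
\[
n(x)\sim\frac{e^x}{\pi x}\quad\textrm{as}\quad x\to\infty .
\]

(iii) For $t>0$, the function $\phi^t$ on $\R$ is a moment-generating function if and only if $t$ is an integer. In particular, the law of $Y$ is not an $n$-fold convolution power for any $n\geq2$, and it is not infinitely divisible.
\end{theorem}

It is classical that an entire moment-generating function of an infinitely divisible law has no zeros; see Lukacs \cite{Lu}. Simplicity of the zeros is what excludes each individual root.

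The proof starts from (\ref{eq:QS}) written as a convolution equation. When $\Re z$ is large and $|\Im z|<\pi/2$, the convolution is dominated by very unbalanced splits, as it is on the real axis in \cite{KS,J1,FH}. Just above the line $\Im z=\pi/2$, the size of $\phi$ is set instead by a saddle point at the balanced split $U=1/2$. We divide by the contribution of this saddle point and show that the quotient $u$ approximately solves $u'=(2e^z/z)(1+u)$. This prevents $u$ and $u'$ from vanishing together.

Equation (\ref{eq:QS}) belongs to a family that describes the path lengths of random split trees. Let $V=(V_1,V_2,\ldots)$ be a random non-increasing sequence of nonnegative numbers with $\sum_iV_i=1$ and $V_1<1$. Assume that its entropy $\mathcal H(V)=-\sum_iV_i\log V_i$ is square integrable, and put $\gamma=1/\E\mathcal H(V)$. We consider
\begin{equation}\label{eq:split}
X\stackrel{(\mathrm d)}{=}\sum_{i\geq1}V_iX_i+1-\gamma\mathcal H(V),
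\end{equation}
where the $X_i$ are independent copies of $X$, independent of $V$. On centered laws with finite variance, the right side defines a contraction for the quadratic Wasserstein distance, with constant $(\E\sum_iV_i^2)^{1/2}<1$. From now on $X$ denotes its unique fixed point in that class. Set
\[
\Delta=1-V_1,\qquad H=\mathcal H(V_2/\Delta,V_3/\Delta,\ldots).
\]
Our assumption is that, for some $a,b>0$, as $\varepsilon\to0+$,
\begin{equation}\label{eq:A}
\PP(\Delta\leq\varepsilon)=b\,\varepsilon^a(1+O(\varepsilon))\quad\textrm{and}\quad \E(H;\Delta\leq\varepsilon)=O(\varepsilon^a).
\end{equation}
The second condition follows from the first when the number of nonzero $V_i$ is bounded. Quicksort corresponds to $a=1$ and $b=\gamma=2$.

\begin{theorem}\label{th:split}
If (\ref{eq:A}) holds, then the law of $X$ is not infinitely divisible.
\end{theorem}

This theorem is proved on the real axis. The obstruction is a negative quadratic term in the cumulant-generating function, which would have to come from a Gaussian component of negative variance. For Quicksort it is the term $-\theta^2$ in (\ref{eq:FH}), due to \cite{KS,FH}.

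Section \ref{se2} opens with a growth estimate for the general equation (\ref{eq:split}) and then gives the proof of Theorem \ref{th:main}. In Section \ref{se3} we check (\ref{eq:A}) for the classical split trees, refine the growth estimate in Proposition \ref{prop:second}, and deduce Theorem \ref{th:split}.

\section{Proofs}\label{se2}

Our first lemma serves both theorems. For $\theta\geq0$ let
\[
\psi(\theta)=\log\E\big(e^{\theta X}\big),\qquad k(\theta)=\psi(\theta)+\gamma\theta\log\theta .
\]
The letters $c$ and $C$ denote positive constants that may change from one use to the next.

\begin{lemma}\label{lem:real}
Assume (\ref{eq:A}). Then $\psi$ is finite on $[0,\infty)$, and $k'(\theta)\asymp e^{\theta/a}/\theta$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
Finiteness follows from R\"osler's argument \cite{Ro}, which we recall. Let $Q=1-\gamma\mathcal H(V)\leq1$ and $D=1-\sum_iV_i^2>0$. Given $\theta_0\geq1$, there is a $B$ such that
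\begin{equation}\label{eq:Rosler}
\E\exp(\theta Q-B\theta^2D)\leq1,\qquad 0\leq\theta\leq\theta_0 .
\end{equation}
To see this, choose $\eta>0$ with $\PP(Q\geq-1/\eta,\ D\geq\eta)>0$. Since $\E Q=0$, for $\theta\leq1$ the left side is at most $1+\theta^2\E Q^2-c(1-e^{-B\eta\theta^2})$. For large $B$ this is at most $1$ on some interval $[0,\theta_1]$ with $\theta_1>0$. On $[\theta_1,\theta_0]$ the left side is at most $e^{\theta_0}\E e^{-B\theta_1^2D}$, so it suffices to increase $B$.

By (\ref{eq:Rosler}), the map in (\ref{eq:split}) preserves the bound $e^{B\theta^2}$ for moment-generating functions on $[0,\theta_0]$. Iterating from the point mass at $0$ and using Fatou's lemma, we get $0\leq\psi(\theta)\leq B\theta^2$ there. In what follows $B$ is the constant for $\theta_0=1$.

The function $k$ is convex, $k(0)=0$ and $k'(\theta)\to\infty$. Conditioning on $V$ in (\ref{eq:split}) gives
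\begin{equation}\label{eq:Xi}
e^{-\theta}=\E\big(e^{\Xi}\big),\qquad \Xi=\sum_{i\geq1}k(V_i\theta)-k(\theta).
\end{equation}
Write $s=\Delta\theta$. On the event $\{s\leq1\}$,
\begin{equation}\label{eq:Xismall}
\Xi=k(\theta-s)-k(\theta)+\gamma s\log s-\gamma sH+\rho,\qquad 0\leq\rho\leq Bs^2 .
\end{equation}
We also have, for $\theta\geq2$ and all values of $s$,
\begin{equation}\label{eq:Xiup}
\Xi\leq B-\min(s,1)\,k'(\theta-1).
\end{equation}
Indeed, $k(tx)\leq tk(x)$ for $0\leq t\leq 1$. Hence $\sum_ik(V_i\theta)$ is at most $k(\theta-s)+k(s)$ if $s\leq\theta/2$, and at most $2k(\theta/2)$ otherwise. The function $r\mapsto k(\theta-r)+k(r)$ is non-increasing on $[0,\theta/2]$. So in both cases the sum is at most $k(\theta-r)+k(r)$ with $r=\min(s,1)$, and (\ref{eq:Xiup}) follows.

Let $p=k'(\theta)$ with $\theta$ large. On $\{s\leq1/p\}$, convexity and (\ref{eq:Xismall}) give $e^\Xi\geq e^{-1-\gamma}(1-\gamma H/p)$. By (\ref{eq:A}) and (\ref{eq:Xi}) we obtain $e^{-\theta}\geq c(\theta p)^{-a}$, which is the lower bound.

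Next let $q=k'(\theta-1)$. By (\ref{eq:Xiup}) and (\ref{eq:A}),
\[
e^{-\theta}\leq e^B\big(\E e^{-\theta q\Delta}+e^{-q}\big)\leq C(\theta q)^{-a}+Ce^{-q}.
\]
The lower bound shows that $e^{-q}=o(e^{-\theta})$. Thus $q\leq Ce^{\theta/a}/\theta$.
\end{proof}

For the rest of this section we work with Quicksort. We write $z=\sigma+i\tau$ and define
\[
g(z)=\phi(z)\exp(2z\log z),\qquad \lambda(z)=\frac{2e^z}{z},
\]
with the principal logarithm. Then $g=e^k$ on $(0,\infty)$, $g(0)=1$, and $g$ has the same zeros as $\phi$ in $\Sigma$, with the same multiplicities. For bounded $\tau$ we have $\lambda(z)=(e^{i\tau}+o(1))\lambda(\sigma)$ as $\sigma\to\infty$. By Lemma \ref{lem:real}, $k(\sigma)\asymp k'(\sigma)\asymp\lambda(\sigma)$.

For $\sigma>0$, equation (\ref{eq:QS}) becomes
\[
ze^{-z}g(z)=\int_0^zg(s)g(z-s)\,\diff s=2\int_0^{z/2}g(s)g(z-s)\,\diff s .
\]
Differentiating and integrating by parts, we find
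\begin{equation}\label{eq:ODE}
g'(z)=\Big(\lambda(z)+1-\frac1z\Big)g(z)+\lambda(z)R(z),
\end{equation}
where
\[
R(z)=\int_0^{z/2}g'(s)g(z-s)\,\diff s-\frac12g(z/2)^2 .
\]
The integral may be taken along any simple polygonal path in $\{0\leq\Re s\leq\sigma/2\}$. We shall specify such a path by the trajectory of $\zeta=z-s$, which runs from $z$ to $z/2$.

We record three elementary bounds. Since $|\phi(z)|\leq\phi(\sigma)$,
\begin{equation}\label{eq:ridge}
|g(z)|\leq Cg(\sigma),\qquad \sigma\geq1,\ |\tau|\leq4 .
\end{equation}
Cauchy's estimate on discs of radius $1/\sigma$ then gives, as $x\to\infty$,
\begin{equation}\label{eq:crude}
\max\big\{|g(s)|+|g'(s)|:\ 0\leq\Re s\leq x,\ |\Im s|\leq3,\ |s|\geq1\big\}\leq e^{(1+o(1))k(x)} .
\end{equation}
Finally, $|g'(s)|\leq C(1+|\log|s||)$ on bounded subsets of $\{\Re s\geq0\}$. Hence, if $s(t)$ is a path of bounded length starting from $0$, parametrised by arc length and with $|s(t)|\geq t/2$, then
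\begin{equation}\label{eq:kernel}
\int|g'(s(t))|\,e^{-qt}\,\diff t=O\Big(\frac{\log q}{q}\Big)\quad\textrm{as}\quad q\to\infty .
\end{equation}

\begin{lemma}\label{lem:inner}
Fix $0<\delta<1$. For large $\sigma$, uniformly in $|\tau|\leq\pi/2-\delta$, we have $g(z)\neq0$ and
\begin{equation}\label{eq:inner}
\frac{g'(z)}{g(z)}=\lambda(z)+O(\sigma).
\end{equation}
Consequently, in the same range,
\begin{equation}\label{eq:inner2}
\log|g(z)|=(\cos\tau+o(1))\lambda(\sigma),\qquad (\log g)''(z)=(e^{i\tau}+o(1))\lambda(\sigma).
\end{equation}
Moreover, for large $\sigma$,
\begin{equation}\label{eq:edge}
\log|g(z)|\leq\lambda(\sigma)/10\quad\textrm{whenever}\quad|\tau-\pi/2|\leq\delta_0 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $\tau\geq0$. Let $[x_0,z]$ be the segment with direction $e^{i\delta/2}$ that joins a real point $x_0$ to $z$. Its length is bounded in terms of $\delta$. There is a $c_1=c_1(\delta)>0$ such that, for large $\sigma$,
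\[
\Re\big(e^{i\delta/2}\lambda\big)\geq2c_1\lambda(\sigma)\ \textrm{ on }[x_0,z],\qquad k'\geq c_1\lambda(\sigma)\ \textrm{ on }[x_0-1,x_0].
\]
Call $w\in[x_0,z]$ \emph{admissible} if $g\neq0$ and $\Re(e^{i\delta/2}g'/g)\geq c_1\lambda(\sigma)$ on $[x_0,w)$. The admissible points form a closed initial subsegment, which contains $x_0$.

Let $w$ be admissible. We estimate $R(w)$ along the trajectory
\[
w\to x_0\to x_0-1\to(\Re w)/2\to w/2 .
\]
If $\zeta$ lies on the first two sides, at arc length $t$ from $w$, then
\[
|g(\zeta)|\leq|g(w)|e^{-c_1\lambda(\sigma)t}.
\]
In particular $g(w)\neq0$. By (\ref{eq:kernel}), these two sides contribute $O(|g(w)|\sigma/\lambda(\sigma))$. On the last two sides, (\ref{eq:ridge}) and (\ref{eq:crude}) give
\[
|g(\zeta)|\leq Cg(x_0-1)\leq C|g(w)|e^{-c_1\lambda(\sigma)},\qquad |g(s)|+|g'(s)|\leq e^{C\lambda(\sigma/2)} .
\]
Since $\lambda(\sigma/2)=o(\lambda(\sigma))$, these sides and the term $g(w/2)^2$ are negligible. Thus (\ref{eq:ODE}) yields $g'(w)/g(w)=\lambda(w)+O(\sigma)$, with a constant depending only on $\delta$.

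For large $\sigma$ it follows that $\Re(e^{i\delta/2}g'(w)/g(w))>c_1\lambda(\sigma)$. By continuity, the admissible subsegment cannot end before $z$. This proves (\ref{eq:inner}). Integrating (\ref{eq:inner}) along the real axis and then vertically gives the first part of (\ref{eq:inner2}); in particular $k(\sigma)\sim\lambda(\sigma)$. The second part follows from Cauchy's estimate and (\ref{eq:inner}) with $\delta/2$ in place of $\delta$.

For (\ref{eq:edge}), consider the upper half-disc of radius $1$ centered at $w_0=\sigma+i(\pi/2-\delta_0)$. For large $\sigma$, the subharmonic function $\log|g|$ is at most $3\delta_0\lambda(\sigma)$ on the diameter, by (\ref{eq:inner2}). It is at most $3\lambda(\sigma)$ on the arc, by (\ref{eq:ridge}). The harmonic measure of the arc seen from $w_0+iy$ is $\frac4\pi\arctan y$, which is at most $3\delta_0$ for $0\leq y\leq2\delta_0$. Hence $\log|g(w_0+iy)|\leq12\delta_0\lambda(\sigma)=\lambda(\sigma)/10$.
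\end{proof}

We now cross the line $\tau=\pi/2$. For large $\sigma$ and $|\tau-\pi/2|\leq\delta_0$, Lemma \ref{lem:inner} shows that $g(z/2)\neq0$. We may therefore define the analytic functions
\[
S(z)=\frac i2\sqrt{\pi\lambda(z/2)}\;g(z/2)^2,\qquad u=\frac gS,\qquad v=1+u ,
\]
with the principal square root.

\begin{lemma}\label{lem:cross}
Fix $0<\delta\leq\delta_0$ and let $\tau_1=\pi/2+\delta$. For $\pi/2-\delta_0\leq\tau\leq\tau_1$, let $M(z)$ be the maximum of $|u|$ on the broken line
\[
\Gamma_z:\quad z\to\sigma+i\tau_1\to\sigma/2+i\tau_1 .
\]
There is a function $\varepsilon(\sigma)\to0$ such that, for large $\sigma$ and all such $\tau$,
\begin{equation}\label{eq:cross}
|v'(z)-\lambda(z)v(z)|\leq\varepsilon(\sigma)\,|\lambda(z)|\,(1+M(z)).
\end{equation}
Furthermore, $v(\sigma+i\tau_1)\to0$ as $\sigma\to\infty$.
\end{lemma}

\begin{proof}
Put $\Lambda=\lambda(\sigma/2)$. By Lemma \ref{lem:inner},
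\begin{equation}\label{eq:S}
\frac{S'(z)}{S(z)}=(e^{i\tau/2}+o(1))\Lambda,\qquad \log|S(z)|=\big(2\cos(\tau/2)+o(1)\big)\Lambda\geq\frac43\Lambda .
\end{equation}
Since $\tau/2$ is close to $\pi/4$, the function $\log|S|$ decreases at rate at least $\Lambda/2$ when $z$ moves upwards or to the left.

We evaluate $R(z)$ by letting $\zeta$ follow $\Gamma_z$ and then descend vertically to $z/2$. On $\Gamma_z$ we use $|g(\zeta)|\leq M(z)|S(\zeta)|$ and distinguish three ranges.
\begin{itemize}
\item If $\Re\zeta\geq\sigma-1$ and $\zeta$ is at arc length $t$ from $z$, then $|S(\zeta)|\leq|S(z)|e^{-\Lambda t/4}$. By (\ref{eq:kernel}), the contribution is $O(M(z)|S(z)|\sigma/\Lambda)$.
\item If $2\sigma/3\leq\Re\zeta\leq\sigma-1$, then $|S(\zeta)|\leq|S(z)|e^{-\Lambda/4}$, while $|g'(s)|\leq e^{o(\Lambda)}$ by (\ref{eq:crude}).
\item If $\sigma/2\leq\Re\zeta\leq2\sigma/3$, then $|S(\zeta)|\leq e^{o(\Lambda)}$ and $|g'(s)|\leq e^{(1+o(1))\Lambda}$, whereas $|S(z)|\geq e^{4\Lambda/3}$.
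\end{itemize}
Altogether, $\Gamma_z$ contributes $o(1)M(z)|S(z)|$.

On the final side write $\zeta=z/2+it$. Its contribution is
\begin{equation}\label{eq:saddle}
i\int_0^{\tau_1-\tau/2}g'(z/2-it)\,g(z/2+it)\,\diff t .
\end{equation}
Let $t_0=\pi/2-\delta_0-\tau/2$, so that $0.7<t_0<0.8$. For $t\geq t_0$, the integrand has modulus at most $e^{(11/10+o(1))\Lambda}$ by (\ref{eq:crude}) and (\ref{eq:edge}). This is $o(|S(z)|)$. For $t\leq t_0$, the segment between $z/2-it$ and $z/2+it$ is covered by Lemma \ref{lem:inner}. Hence, uniformly in $t$,
\begin{align*}
\log\frac{g(z/2-it)\,g(z/2+it)}{g(z/2)^2}&=-\int_{-t}^t(t-|r|)\,(\log g)''(z/2+ir)\,\diff r\\
&=-2(1-\cos t)\,(e^{i\tau/2}+o(1))\Lambda .
\end{align*}
The real part is at most $-\Lambda t^2/2$. Also $(g'/g)(z/2-it)=(e^{i\tau/2-it}+o(1))\Lambda$. After the substitution $t=r/\sqrt\Lambda$, dominated convergence shows that (\ref{eq:saddle}) equals
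\[
(1+o(1))\,i\,g(z/2)^2\,\Lambda e^{i\tau/2}\cdot\frac12\sqrt{\frac{\pi}{\Lambda e^{i\tau/2}}}=(1+o(1))S(z).
\]
Since $g(z/2)^2=o(|S(z)|)$, we have proved that, uniformly in $\tau$,
\[
|R(z)/S(z)-1|\leq o(1)(1+M(z)).
\]
Dividing (\ref{eq:ODE}) by $S$ gives
\[
v'-\lambda v=\Big(1-\frac1z-\frac{S'}{S}\Big)u+\lambda\Big(\frac RS-1\Big).
\]
As $|u(z)|\leq M(z)$ and $\Lambda=o(|\lambda(z)|)$, we obtain (\ref{eq:cross}).

It remains to study $v$ on the line $\tau=\tau_1$. There $\Re\lambda\leq-\kappa|\lambda|$ for large $\sigma$, with $\kappa=\frac12\sin\delta$. Fix a large $x_0$ such that $\varepsilon\leq\kappa/4$ on $[x_0,\infty)$, and let $N(\sigma)=\max_{x_0\leq x\leq\sigma}|v(x+i\tau_1)|$. For $\sigma\geq2x_0$, at points where $v\neq0$, (\ref{eq:cross}) gives
\[
\frac{\diff|v|}{\diff\sigma}\leq|\lambda|\big(-\kappa|v|+\varepsilon(\sigma)(2+N(\sigma))\big).
\]
The right side is negative when $|v|=N(\sigma)\geq1$. Therefore $N$ is bounded by $\max(1,N(2x_0))$. The right side is then $|\lambda|(-\kappa|v|+o(1))$, and $|\lambda|\to\infty$. It follows that $v\to0$.
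\end{proof}

We can now prove the three parts of Theorem \ref{th:main}.

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
Apply Lemma \ref{lem:cross} with $\delta=\delta_0$. Fix $\sigma$ so large that $\varepsilon(\sigma)<1/14$ and $|v(x+i\tau_1)|\leq1/4$ for all $x\geq\sigma/2$. We move down the vertical segment
\[
z(y)=\sigma+i(\tau_1-y),\qquad 0\leq y\leq2\delta_0 ,
\]
and put $f(y)=|v(z(y))|$ and $f^*(y)=\max_{[0,y]}f$. Then $1+M(z(y))\leq3+f^*(y)$. On this segment $\Re(-i\lambda)\geq|\lambda|/2$ for large $\sigma$. So, wherever $f\neq0$, (\ref{eq:cross}) gives
\[
f'(y)\geq|\lambda|\Big(\frac12f(y)-\varepsilon(\sigma)(3+f^*(y))\Big).
\]
The right side is positive whenever $f(y)=f^*(y)\geq1/2$. Since $f(0)\leq1/4$, we conclude that
\begin{equation}\label{eq:monotone}
\textrm{$f$ is strictly increasing from the first point where it equals $1/2$.}
\end{equation}

Suppose that $g(z(y))=0$. Then $v(z(y))=1$, and (\ref{eq:monotone}) shows that $f^*(y)=1$. By (\ref{eq:cross}), $|v'-\lambda|\leq4\varepsilon(\sigma)|\lambda|<|\lambda|$ at $z(y)$. Hence $u'=v'\neq0$ there, and the zero is simple.

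Finally fix $0<\delta\leq\delta_0$. For large $\sigma$ there is no zero with $0\leq\tau\leq\pi/2-\delta$, by Lemma \ref{lem:inner}. Also $|v|<1/2$ at $\sigma+i(\pi/2+\delta)$, by Lemma \ref{lem:cross}. Thus (\ref{eq:monotone}) implies that, for large $\sigma$,
\begin{equation}\label{eq:above}
|1+u(z)|<1/2\quad\textrm{whenever}\quad\pi/2+\delta\leq\tau\leq\pi/2+\delta_0 .
\end{equation}
So there is no zero in this range either. Since $\phi$ has only finitely many zeros in a bounded set, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
On the rectangle $\{|\Re w|<2,\ 0<\Im w<\pi/2+\delta_0\}$, consider the subharmonic functions
\[
h_x(w)=\frac{\log|g(x+w)|}{\lambda(x)} .
\]
For large $x$ they are uniformly bounded above, by (\ref{eq:ridge}). As $x\to\infty$, they converge to $\Re e^w$ below the line $\Im w=\pi/2$, by (\ref{eq:inner2}). Above that line they converge to $0$, by (\ref{eq:above}) and (\ref{eq:S}).

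Recall that a sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Ho}. It follows that $h_x\to h=\max(\Re e^w,0)$ in $L^1_{\mathrm{loc}}$. The Laplacians therefore converge vaguely.

The Laplacian of $h_x$ is $2\pi/\lambda(x)$ times the counting measure of the zeros of $g(x+\cdot)$. The Laplacian of $h$ is $e^{\Re w}$ times the length measure on $\{\Im w=\pi/2\}$. Using (i) to confine the zeros to a neighborhood of this line, we obtain
\[
n(x)-n(x-1)\sim\frac{1-e^{-1}}{2\pi}\,\lambda(x)\sim\frac{\lambda(x)-\lambda(x-1)}{2\pi}.
\]
Summation gives $n(x)\sim\lambda(x)/(2\pi)=e^x/(\pi x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (iii)]
Positive integer powers of $\phi$ are moment-generating functions. Conversely, suppose that a law has moment-generating function $L=\phi^t$ on $\R$. Then $L$ is entire, and the identity $L'\phi=t\phi'L$ extends from $\R$ to $\mathbb C$. By (i) and (ii), $\phi$ has a simple zero. The residue of $L'/L$ at that point is $t$, so $t$ is an integer. An $n$-th convolution root of the law of $Y$ would have moment-generating function $\phi^{1/n}$, so none exists for $n\geq2$.
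\end{proof}

\section{Path lengths in split trees}\label{se3}

\subsection{Some background on split trees}

Split trees were introduced by Devroye \cite{De}. Each vertex carries an independent copy of a random probability vector. Items enter at the root, and those that cannot be stored at a vertex are passed to its children with these probabilities. The path length is the sum of the depths of the items. For a finite number of children, Broutin and Holmgren \cite{BH} proved that the centered path length with $n$ items, divided by $n$, converges in distribution to the solution $X$ of (\ref{eq:split}). Here $V$ is the split vector arranged in decreasing order. Condition (\ref{eq:A}) holds in each of the following cases.

\emph{Dirichlet splits.} Suppose that the split vector is Dirichlet with positive integer parameters $\beta_1,\ldots,\beta_m$, where $m\geq2$. Its $i$-th coordinate exceeds $1-\varepsilon$ with probability $b_i\varepsilon^{a_i}(1+O(\varepsilon))$, where $a_i=\sum_{j\neq i}\beta_j$ and $b_i>0$. These events are disjoint for $\varepsilon<1/2$ and the $a_i$ are integers, so (\ref{eq:A}) holds with $a=\min_ia_i$. This covers $m$-ary search trees and median-of-$(2t+1)$ Quicksort.

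\emph{Quadtrees.} In dimension $d$ we have $V_1=\prod_{j=1}^d(1-\xi_j)$, with $\xi_j$ independent and uniform on $(0,1/2)$. Thus $a=d$ and $b=2^d/d!$.

\emph{Poisson--Dirichlet splits.} Let $V$ have law $\mathrm{PD}(\alpha,\beta)$, with $0\leq\alpha<1$ and $\beta>-\alpha$. A size-biased pick has law $\mathrm{Beta}(1-\alpha,\alpha+\beta)$, and the normalised remainder is an independent $\mathrm{PD}(\alpha,\alpha+\beta)$ sequence \cite{PY}. The entropy is square integrable, because $\mathcal H(V)^2\leq\sum_iV_i\log^2V_i$. On $(1/2,1)$, the density of $V_1$ is proportional to $x^{-\alpha-1}(1-x)^{\alpha+\beta-1}$, and $\E(H\mid V_1=x)$ is a finite constant. Hence (\ref{eq:A}) holds with $a=\alpha+\beta$.

Janson \cite{J2} showed that random recursive trees and linear preferential attachment trees are split trees with Poisson--Dirichlet vectors. For the random recursive tree, the path length limit satisfies
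\[
X\stackrel{(\mathrm d)}{=}UX_1+(1-U)X_2+U+U\log U+(1-U)\log(1-U),
\]
by Dobrow and Fill \cite{DF}. Iterating this in $X_2$ gives (\ref{eq:split}) with $V$ of law $\mathrm{PD}(0,1)$.

\subsection{The second term of the cumulant-generating function}

We return to the notation of Lemma \ref{lem:real}. The next estimate is an analogue of (\ref{eq:FH}) for the derivative of $\psi$. Its extra hypothesis will follow from infinite divisibility.

\begin{proposition}\label{prop:second}
Assume (\ref{eq:A}), and suppose that $\psi''(\theta)=O(e^{\theta/a}/\theta)$ as $\theta\to\infty$. Then, with $A=(b\,\Gamma(a+1))^{1/a}$,
\begin{equation}\label{eq:second}
\psi'(\theta)=A\,\frac{e^{\theta/a}}{\theta}-\frac\gamma a\,\theta+O(\log\theta).
\end{equation}
\end{proposition}

\begin{proof}
Let $p=k'(\theta)$, $s=\Delta\theta$ and $T=sp$. By the hypothesis and Lemma \ref{lem:real}, we have $k(\theta-s)-k(\theta)=-T+O(T^2/p)$ for $s\leq1$. On the event $\{T\leq p^{1/3}\}$, both $T^2/p$ and $s\log s=(T/p)(\log T-\log p)$ tend to $0$ uniformly. Also $0\leq1-e^{-\gamma sH}\leq\gamma TH/p$. On this event, (\ref{eq:Xismall}) therefore gives
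\[
e^\Xi=e^{-T}\left(1-\gamma T\,\frac{\log p}{p}+O\Big(\frac{1+T^2+TH}{p}\Big)\right).
\]
On the complementary event, $e^\Xi\leq C\exp(-cp^{1/3})$ by (\ref{eq:Xiup}) and Lemma \ref{lem:real}. The same bound holds there for $(1+T)e^{-T}$.

Since $T=\theta p\Delta$, integration by parts and (\ref{eq:A}) give
\[
\E\big(T^je^{-T}\big)=ab\,\Gamma(a+j)(\theta p)^{-a}\big(1+O(1/p)\big),\qquad j=0,1,2,
\]
and $\E(THe^{-T};\,T\leq p^{1/3})=O((\theta p)^{-a})$. Inserting these estimates in (\ref{eq:Xi}), we find
\[
e^{-\theta}=\Big(\frac{A}{\theta p}\Big)^a\Big(1-a\gamma\,\frac{\log p}{p}+O(1/p)\Big).
\]
Equivalently, $Ae^{\theta/a}/\theta=p+\gamma\log p+O(1)$. As $\log p=\theta/a+O(\log\theta)$ and $\psi'(\theta)=p+O(\log\theta)$, this is (\ref{eq:second}).
\end{proof}

\subsection{Infinite divisibility}

\begin{proof}[Proof of Theorem \ref{th:split}]
Suppose that $X$ is infinitely divisible. It is centered and has finite variance, so the L\'evy--Khintchine formula can be written in Kolmogorov's form, with a finite positive measure $m$ on $\R$. The formula extends to every real $\theta$ at which the exponential moment is finite \cite[Theorem 25.17]{Sa}. Thus, for $\theta>0$,
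\begin{equation}\label{eq:LK}
\psi'(\theta)=\int_\R\frac{e^{\theta x}-1}{x}\,m(\diff x),\qquad \psi''(\theta)=\int_\R e^{\theta x}\,m(\diff x).
\end{equation}
The first integrand is read as $\theta$ at $x=0$, and it is positive everywhere.

For $t\geq\theta$ we have $\psi''(\theta)\leq m(\R)+\psi''(t)$. Integrating over $t\in[\theta,\theta+1]$ gives $\psi''(\theta)\leq m(\R)+\psi'(\theta+1)$. By Lemma \ref{lem:real}, Proposition \ref{prop:second} applies. The bound $\psi''(\theta)=O(e^{\theta/a})$ also shows that $m$ vanishes on $(1/a,\infty)$.

We now identify $m$ on $(0,1/a]$. Fix $0<\delta<1/a$, and consider the finite signed measure $\eta(\diff x)=x^{-1}m(\diff x)-A\,\diff x$ on $(\delta,1/a]$. The part of the first integral in (\ref{eq:LK}) over $(-\infty,\delta]$ is $O(\theta e^{\delta\theta})$. Hence (\ref{eq:second}) gives
\[
\hat\eta(\theta):=\int e^{\theta x}\,\eta(\diff x)=O(\theta e^{\delta\theta}).
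\]
We use Phragm\'en's classical identity (see \cite[Section VI.5]{Yo}): for $y>\delta$,
\[
\int\Big(1-\exp\big(-e^{\theta(x-y)}\big)\Big)\,\eta(\diff x)=\sum_{j\geq1}\frac{(-1)^{j-1}}{j!}\,e^{-j\theta y}\,\hat\eta(j\theta).
\]
As $\theta\to\infty$, the right side tends to $0$. The left side tends to $\eta((y,1/a])$ if $y$ is not an atom of $\eta$. So $\eta=0$. Since $\delta$ was arbitrary, $m(\diff x)=Ax\,\diff x$ on $(0,1/a]$.

By (\ref{eq:LK}) and the positivity of $m$,
\[
\psi'(\theta)\geq A\int_0^{1/a}(e^{\theta x}-1)\,\diff x=A\,\frac{e^{\theta/a}}{\theta}+O(1).
\]
This contradicts (\ref{eq:second}), because $\gamma>0$.
\end{proof}

\begin{remark}
Theorem \ref{th:main} also shows that the Quicksort law has infinitely many positive and infinitely many negative cumulants. Indeed, since $\phi$ has a zero, the Taylor series of $\log\phi$ at the origin has a finite radius of convergence $r$. If its coefficients were eventually all nonnegative or all nonpositive, Pringsheim's theorem would make $r$ a singular point. But $\phi$ is entire and positive on $\R$, so $\log\phi$ is analytic near $r$.
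\end{remark}

\end{document}
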